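\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Meyer Wavelets for Higher Rank Dilation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An existence theory is given for finite orthonormal wavelet sets, with smooth compactly supported Fourier transforms, whose dilations form a group of rational matrices of any rank. An abelian group of diagonalisable rational matrices has such a wavelet set if and only if it is discrete and contains an expansive matrix. This covers groups built from the units of a number field, for which no scaling function exists. For a general representation of $\bZ^r$ which acts properly and cocompactly on an open cone of frequencies we show that, up to finite index, there is exactly one obstruction. It is an integer, and it vanishes unless $r$ equals the dimension. The construction also applies to some nonabelian arithmetic groups.
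\end{abstract}

\maketitle

\section{Introduction}

The rank of a wavelet system is the number of independent dilation matrices that it uses. Classical wavelet theory has rank one. Olphert and Power \cite{OP} developed multiresolution analysis in higher rank, for commuting matrices each of which dilates its own block of coordinates. The nonseparable examples of Meyer type that they obtained have discontinuous Fourier transforms. They left open how far the decay could be improved, and they proposed the study of other dilation representations of $\bZ^r$. We determine here which rational representations carry smooth band-limited wavelets.

Let $\Gamma$ be a group of invertible $d\times d$ matrices. A \emph{wavelet set} for $\Gamma$ is a finite set $\{\psi_1,\dots,\psi_n\}$ for which
\begin{equation}\label{e:system}
\{|\det\gamma|^{1/2}\psi_l(\gamma x-k):\gamma\in\Gamma,\ k\in\bZ^d,\ 1\le l\le n\}
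\end{equation}
is an orthonormal basis of $L^2(\bR^d)$. It is a \emph{Meyer wavelet set} if each $\hat\psi_l$ is smooth and compactly supported. In particular each $\psi_l$ is then a Schwartz function.

In rank one the existence of such sets goes back to Meyer \cite{Mey}. It was extended to rational dilations of the line by Auscher \cite{Aus1}, to integer dilations of the plane by Bownik and Speegle \cite{BS}, and recently to all expansive rational matrices by Bownik \cite{Bow}. Auscher \cite{Aus2} also showed that the Hardy space $H^2(\bR)$ has no regular wavelets. Larger dilation groups appear in the composite dilation wavelets of Guo, Labate, Lim, Weiss and Wilson \cite{GLLWW}. When infinitely many dilations preserve the lattice, the orthonormal examples given there have discontinuous Fourier transforms, and Houska \cite{Hou} has shown that shears obstruct regular scaling functions.

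Our first main result, Theorem \ref{t:diag}, contains the following criterion.

\medskip
\noindent\emph{An abelian group of rational matrices, each diagonalisable over $\mathbb C$, has a Meyer wavelet set if and only if it is discrete and contains an expansive matrix.}
\medskip

\noindent There is no restriction on the rank or the dimension, and no block structure is assumed. The theorem allows Jordan blocks under a mild condition, and so it includes the rank one existence theorems above. It applies, for instance, to the group generated by $2I$ and a hyperbolic automorphism of the $2$-torus. This group preserves no rational line and has no scaling function, so neither tensor products nor multiresolution analysis are available.

Groups containing shears are more delicate. The natural setting, familiar from continuous wavelet transforms \cite{CFT}, is an open cone $O$ of frequencies on which the transposed group acts properly and cocompactly. Our second main result, Theorem \ref{t:main}, settles this case for representations of $\bZ^r$ that extend to $\bR^r$. Every finitely generated abelian matrix group has a subgroup of finite index of this kind.

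\medskip
\noindent\emph{If $r<d$ then $L^2(O)$ always has a Meyer wavelet set with frequency supports in $O$. If $r=d$ then it has one if and only if the natural map $O/\bZ^d\to\bT^d$ has degree zero. The case $r>d$ does not occur.}
\medskip

\noindent The existence half is a case of Theorem \ref{t:general}, which does not require commutativity. As an illustration we obtain Meyer wavelets in $\bR^4$ whose dilation group contains the fundamental group of a closed hyperbolic surface.

The method replaces filter matrix completion by a comparison of two projections in an algebra of dilations and frequency translations. The use of projective modules in wavelet theory is due to Packer and Rieffel \cite{PR}, and our absorption argument follows Cuntz \cite{Cun}. The usual $K$-theory of the $C^*$-completion is not enough for our purpose, since \eqref{e:system} requires an exact equivalence involving finitely many dilations and translations. For diagonalisable groups we write this equivalence down. In general we add one dimension, deform the frequency domain by the theorem of Phillips and Gromov, and quantise along the new direction. This last step adapts ideas of Connes and Skandalis \cite{CS}, Connes and Higson \cite{CH} and Loring \cite{Lor}.

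Some questions are not addressed. The wavelets are complex valued and we do not control their number. In particular we do not decide whether the dyadic pair of \cite{OP} has a single nonseparable Schwartz wavelet. Nor do we treat compact support in space, which fails already for multiresolutions with dilation $3/2$ \cite{CD}. We note also that without regularity an expansive matrix is not needed \cite{VV}.

Sections 2 to 4 are elementary and contain a complete proof of the first main result. Section 5 gives the obstruction, and Sections 6 and 7 give the general construction. For the standard $K$-theory used there we refer to Blackadar \cite{Bla} and Connes \cite{Con}.

\section{Dilation Groups and their Domains}

\subsection{Preliminaries}
We put $e_k(\xi)=e^{-2\pi i\lip k,\xi\rip}$ and $\hat f(\xi)=\int f(x)e_x(\xi)\,dx$. Throughout, $\Gamma$ is a subgroup of $\mathrm{GL}_d(\bQ)$ and $G=\{\gamma^T:\gamma\in\Gamma\}$. With
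\[
(\pi(g)F)(\xi)=|\det g|^{-1/2}F(g^{-1}\xi),
\]
the Fourier transform carries \eqref{e:system} to the system
\begin{equation}\label{e:fsystem}
\{\pi(g)(e_k\hat\psi_l):g\in G,\ k\in\bZ^d,\ 1\le l\le n\}.
\end{equation}
A matrix is \emph{expansive} if all its eigenvalues have modulus greater than $1$.

\begin{defn}
A \emph{domain} for a linear action of a group is a nonempty open invariant set $O$, with $tO=O$ for $t>0$, on which the action is proper and cocompact. That is, each compact $C\subseteq O$ meets only finitely many of its translates, and the translates of some compact set cover $O$. If $O$ is a domain for $G$, a \emph{Meyer wavelet set for} $(\Gamma,O)$ is a finite set of functions with $\hat\psi_l\in C_c^\infty(O)$ for which \eqref{e:fsystem} is an orthonormal basis of $L^2(O)$.
\end{defn}

When $O$ has null complement this gives a Meyer wavelet set for $\Gamma$.

A \emph{cutoff} for $O$ is a real function $\kappa\in C_c^\infty(O)$ with $\sum_g\kappa(g^{-1}\xi)^2=1$ on $O$. One is obtained by normalising a bump function which is positive on a compact set meeting every orbit. Given a homomorphism $\nu:G\to\bZ^r$ we put
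\begin{equation}\label{e:tau}
\tau(\xi)=\sum_g\nu(g)\kappa(g^{-1}\xi)^2 .
\end{equation}
This is smooth on $O$, and $\tau(h\xi)=\tau(\xi)+\nu(h)$ for $h\in G$.

\begin{defn}\label{d:degree}
Suppose that $\nu:G\to\bZ^d$ is an isomorphism, that $G$ preserves orientation and that $O$ is a domain. The \emph{degree} of $O$ is
\[
\deg O=\int_O\kappa^2\,d\tau_1\wedge\dots\wedge d\tau_d .
\]
\end{defn}

This is the degree of the map from the closed oriented manifold $O/G$ to $\bR^d/\bZ^d$ induced by $\tau$. Any two equivariant maps $O\to\bR^d$ are equivariantly homotopic, so any of them may be used to compute it.

\begin{lem}\label{l:det}
If $G$ has a domain then $|\det h|\ne1$ for some $h\in G$.
\end{lem}

\begin{proof}
Otherwise any two cutoffs satisfy
\[
\int\kappa^2=\sum_g\int\kappa(\xi)^2\kappa'(g^{-1}\xi)^2\,d\xi=\int\kappa'^2 .
\]
This is false for the cutoff $\kappa'(\xi)=\kappa(2\xi)$.
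\end{proof}

\subsection{Contracting splittings}
Rationality plays no part in this subsection, and actions need not be faithful.

\begin{defn}
A \emph{contracting splitting} for a linear action of $G$ consists of an invariant decomposition $X\oplus Z$ with $Z\neq0$, a $G$-invariant set $Y\subseteq X$, and a surjective homomorphism $\nu:G\to\bZ$, such that

(a) $Y$ is a domain for $\ker\nu$,

(b) for each compact $C\subseteq Y$ we have $\|g|_Z\|\to0$ as $\nu(g)\to-\infty$ with $gC\cap C\ne\emptyset$.

\noindent We allow $X=Y=\{0\}$.
\end{defn}

\begin{lem}\label{l:split}
For a contracting splitting, $O=Y\times(Z\setminus\{0\})$ is a domain for $G$. Also $\tau(y,\zeta)\to-\infty$ as $\zeta\to0$ and $\tau(y,\zeta)\to+\infty$ as $\zeta\to\infty$, locally uniformly in $y\in Y$.
\end{lem}

\begin{proof}
For compact $C\subseteq Y$ let $S_j=\{g:\nu(g)=j,\ gC\cap C\neq\emptyset\}$. Each $S_j$ is finite by (a), and $S_{-j}=S_j^{-1}$. Let $g$ range over $\bigcup_jS_j$ and $\zeta$ over a compact subset of $Z\setminus\{0\}$. By (b), $|g\zeta|\to0$ if and only if $\nu(g)\to-\infty$, and $|g\zeta|\to\infty$ if and only if $\nu(g)\to+\infty$. In particular the action on $O$ is proper.

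Now let $C$ meet every orbit of $\ker\nu$ in $Y$. Given $(y,\zeta)\in O$, choose $g_j$ with $\nu(g_j)=j$ and $g_jy\in C$. Since $g_jg_0^{-1}\in S_j$, the sequence $|g_j\zeta|$ tends to $0$ as $j\to-\infty$ and to $\infty$ as $j\to+\infty$. Since $g_{j+1}g_j^{-1}\in S_1$, its successive ratios are bounded by a constant $M$ independent of $(y,\zeta)$. Thus some $|g_j\zeta|$ lies in $[1,M]$, and the action is cocompact.

The statement about $\tau$ follows from the first paragraph, applied to the elements $g$ which contribute to \eqref{e:tau}.
\end{proof}

Let $G$ be abelian. Its joint generalised eigenspaces give an invariant decomposition $\bR^d=E_1\oplus\dots\oplus E_m$ in which all eigenvalues of $g$ on $E_i$ have the same modulus $e^{\chi_i(g)}$. We say that $G$, or $\Gamma$, is \emph{spectrally discrete} if the homomorphism $\chi=(\chi_1,\dots,\chi_m)$ maps only finitely many elements into each bounded set.

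In this case $G$ is finitely generated and $\chi(G)$ is a lattice in a subspace $\fa$ of $\bR^m$. We regard the $\chi_i$ as functionals on $\fa$. The unipotent part of $g$ depends polynomially on its integer coordinates, and so
\begin{equation}\label{e:growth}
\|g|_{E_i}\|\le M e^{\chi_i(g)}(1+|\chi(g)|)^d .
\end{equation}

\begin{prop}\label{p:flag}
A spectrally discrete abelian group $G$ which contains an expansive matrix has a contracting splitting whose domain $O$ has null complement.
\end{prop}

\begin{proof}
Let $r=\dim\fa$. The $\chi_i$ are all positive at one point of $\fa$, so they generate a pointed polyhedral cone of dimension $r$ in $\fa^*$. Choose a complete flag of faces of this cone, with linear spans $0=F_0\subset F_1\subset\dots\subset F_r=\fa^*$. Put
\[
I_k=\{i:\chi_i\in F_k\setminus F_{k-1}\},\qquad Z_k=\bigoplus_{i\in I_k}E_i,\qquad Y_s=\prod_{k\le s}(Z_k\setminus\{0\}),
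\]
and $Y_0=\{0\}$. The $\chi_i$ with $i\in I_k$ lie on one side of $F_{k-1}$ in $F_k$. Thus if $u\in F_{k-1}^\perp\setminus F_k^\perp$ then the numbers $\chi_i(u)$, $i\in I_k$, are nonzero and have the same sign.

Let $C\subseteq Y_s$ be compact, let $g_n$ be distinct elements with $g_nC\cap C\ne\emptyset$, and suppose that $\chi(g_n)/|\chi(g_n)|\to u$. We claim that $u\in F_s^\perp$. If not, then $u\in F_{k-1}^\perp\setminus F_k^\perp$ for some $k\le s$. By \eqref{e:growth} either $g_n$ or $g_n^{-1}$ tends to zero on $Z_k$, which contradicts $g_nC\cap C\neq\emptyset$.

We define subgroups $G=H_r\supset\dots\supset H_0$ such that the span $\fa_s$ of $\chi(H_s)$ is a complement of $F_s^\perp$. Given $H_s$, the line $\fa_s\cap F_{s-1}^\perp$ contains a unit vector $a_s$ with $\chi_i(a_s)>0$ for $i\in I_s$. Choose a surjective homomorphism $\nu_s:H_s\to\bZ$ whose linear extension to $\fa_s$ is positive at $a_s$, and put $H_{s-1}=\ker\nu_s$. The group $H_0$ is finite.

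We show by induction on $s$ that $X=Z_1\oplus\dots\oplus Z_{s-1}$, $Z=Z_s$, $Y=Y_{s-1}$ and $\nu_s$ form a contracting splitting for $H_s$. Condition (a) is clear for $s=1$, and for $s>1$ it follows from the previous step and Lemma \ref{l:split}. In the situation of (b) the claim shows that the only possible limit direction is $-a_s$, and then \eqref{e:growth} gives $\|g|_{Z_s}\|\to0$. The case $s=r$ is the proposition.
\end{proof}

\section{Construction of Wavelets from Projections}

\subsection{The algebra}
Let $\Hh=L^2(G\times\bR^d)$, with elements written $f=(f_g)_{g\in G}$. The group acts by $(\pi(h)f)_g=\pi(h)f_{h^{-1}g}$. For a bounded smooth function $m$, for $\alpha\in\bQ^d$ and for $h\in G$, define operators
\[
(mf)_g(\xi)=m(g^{-1}\xi)f_g(\xi),\qquad (T_\alpha f)_g(\xi)=f_g(\xi+g\alpha),\qquad (R_hf)_g=f_{gh}.
\]
They commute with $\pi(G)$, the operators $T_\alpha$ and $R_h$ are unitary, and
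\[
T_\alpha m=m(\cdot+\alpha)T_\alpha,\qquad R_hm=m(h^{-1}\cdot)R_h,\qquad R_hT_\alpha=T_{h\alpha}R_h .
\]
Hence the finite sums of operators $mT_\alpha R_h$, with $m\in C_c^\infty(\bR^d)$, form a $*$-algebra $\A$. The coefficients of such a sum are uniquely determined. We do not complete $\A$.

Two self-adjoint projections in matrices over $\A$ are \emph{equivalent} if they are $v^*v$ and $vv^*$ for a matrix $v$ over $\A$. The classes $[q]$ form an abelian semigroup under direct sum, and $[q+q']=[q]+[q']$ when $qq'=0$.

Two kinds of projection concern us. First, let $L\subset\bQ^d$ be a lattice of full rank and let $\varphi\in C_c^\infty(\bR^d)$ be real with $\sum_{l\in L}\varphi(\xi+l)^2=1$. The sum
\[
p=\sum_{l\in L}\varphi T_l\varphi
\]
is finite and is a projection, which we call a \emph{lattice projection}. Two choices of $\varphi$ give equivalent projections, through $\sum_l\varphi'T_l\varphi$, and we write $[L]$ for the class. Let $\delta\otimes F\in\Hh$ have the component $F$ at $g=1$ and no other. For $L=\bZ^d$ the range of $p$ has the orthonormal basis
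\begin{equation}\label{e:free}
\{\pi(g)(\delta\otimes\varphi e_k):g\in G,\ k\in\bZ^d\}.
\end{equation}

If $\varphi=1$ on the support of $m$ then $pm=mp=m$. Taking $L$ sparse and $\varphi=1$ on a large cube, we see that \emph{any finite subset of $\A$ has a lattice projection as a two-sided unit}.

Secondly, let $O$ be a domain with cutoff $\kappa$. The formula $(\Theta F)_g(\xi)=\kappa(g^{-1}\xi)F(\xi)$ defines an isometry $\Theta:L^2(O)\to\Hh$ which intertwines the actions of $G$. Its range projection is the finite sum
\[
e=\sum_{h\in G}\kappa R_h\kappa .
\]
The class $[e]$ does not depend on $\kappa$, as one sees from $\sum_h\kappa'R_h\kappa$.

\subsection{A criterion for wavelets}
From now on we assume that $G$ has a domain $O$.

\begin{lem}\label{l:P}
All lattices have the same class $P=[L]$, and $P+P=P$. Moreover $[e]=P+[q]$ for some projection $q$.
\end{lem}

\begin{proof}
Let $L'\subseteq L$ have index $n$ and let $\varphi$ be a function for $L'$. Then $n^{-1/2}\varphi$ is a function for $L$, with projection $p$ say. Let $k$ run over representatives of the quotient $L'^*/L^*$ of the dual lattices. By orthogonality of characters,
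\[
\sum_ke_kpe_{-k}=\frac1n\sum_{l\in L}\Big(\sum_ke_{-k}(l)\Big)\varphi T_l\varphi=\sum_{l\in L'}\varphi T_l\varphi .
\]
Projections whose sum is a projection are mutually orthogonal, so $[L']=n[L]$. Conjugation by $R_h$ gives $[hL]=[L]$.

Take $h$ as in Lemma \ref{l:det}. Since $h$ is rational, $L\cap hL$ has finite index in $L$ and in $hL$. The two indices are different, say $a$ and $a+b$ with $b>0$. They are unchanged if $L$ is replaced by $L/M$, where $M=ab$. So $x=[L/M]$ satisfies $ax=(a+b)x$. As $M^d$ is a multiple of $b$ and is at least $a$, the class $[L]=M^dx$ satisfies $[L]+[L]=[L]$. It follows that $[L']=[L]$ whenever $L'\subseteq L$. Any two rational lattices have a common sublattice, which proves the first assertion.

Almost every point of $O$ has trivial stabiliser. By properness there is therefore a ball $U\subseteq O$ whose translates are disjoint. Take a lattice so fine that $\varphi$ can be supported in $U$, let $p$ be its projection, and let $m\in C_c^\infty(U)$ be real and equal to $1$ on the support of $\varphi$. The element $w=\sum_hmR_h\kappa$ of $\A$ satisfies $we=w$ and $ww^*=\sum_hmR_hm=m^2$. Thus $v=pw$ has $vv^*=p$ and $v^*v\le e$.
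\end{proof}

\begin{thm}\label{t:criterion}
The following are equivalent.

(i) There is a Meyer wavelet set for $(\Gamma,O)$.

(ii) $[e]=P$.

(iii) $[e]+P=P$.
\end{thm}

\begin{proof}
By Lemma \ref{l:P} we have $[e]+P=P+P+[q]=[e]$. So (ii) and (iii) are equivalent. Let $p$ be a lattice projection for $\bZ^d$.

Assume (i), and put
\[
v_l=\sum_{h\in G}\sum_{\alpha\in\bZ^d}\kappa R_h\hat\psi_lT_\alpha\varphi .
\]
The sum is finite because $\hat\psi_l\in C_c^\infty(O)$. We have $v_l=v_lp$ and $v_l(\delta\otimes\varphi e_k)=\Theta(e_k\hat\psi_l)$. Hence the row $(v_1,\dots,v_n)$ carries $n$ copies of the basis \eqref{e:free} to an orthonormal basis of $e\Hh$. This gives $[e]=nP=P$.

Assume (ii), and take $v\in\A$ with $v^*v=p$ and $vv^*=e$. Then $\Theta^*v$ carries \eqref{e:free} to an orthonormal basis $\{\pi(g)F_k\}$ of $L^2(O)$, where $F_k=\Theta^*v(\delta\otimes\varphi e_k)$. For a single term we have
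\[
\big(\Theta^*mT_\alpha R_h(\delta\otimes F)\big)(\xi)=\kappa(h\xi)m(h\xi)F(\xi+h^{-1}\alpha).
\]
Therefore $F_k=e_k\sum_\beta e_k(\beta)u_\beta$, where $\beta$ runs over a finite subset of $\bQ^d$ and the functions $u_\beta\in C_c^\infty(O)$ do not depend on $k$. If $M$ is a common denominator for these $\beta$, then $F_{l+Mk}=e_{Mk}F_l$. The scalar dilation $\pi(MI)$ preserves $L^2(O)$, commutes with $\pi(G)$ and turns $e_{Mk}$ into $e_k$. So the functions $\hat\psi_l=\pi(MI)F_l$, for $l\in\{0,\dots,M-1\}^d$, give a Meyer wavelet set.
\end{proof}

\section{Diagonalisable Groups and Number Field Wavelets}

For a contracting splitting, condition (iii) is verified by an explicit shift. The group need not be abelian here.

\begin{prop}\label{p:shift}
If $G$ has a contracting splitting, with domain $O$, then there is a Meyer wavelet set for $(\Gamma,O)$.
\end{prop}

\begin{proof}
Write $\xi=(y,\zeta)$. Let $b$ be a cutoff for the action of $\ker\nu$ on $Y$, regarded as a function of $\xi$. For $y\in Y$ define $\beta_j(y)\in\ell^2(G)$ to have the entry $b(g^{-1}y)$ when $\nu(g)=j$, and $0$ otherwise. The vectors $\beta_j(y)$, $j\in\bZ$, are orthonormal.

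Let $\theta$ be a smooth real function equal to $\pi/2$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
s_j(\xi)=\sin\theta(\tau(\xi)-j),\qquad c_j(\xi)=\cos\theta(\tau(\xi)-j).
\]
By Lemma \ref{l:split} the functions $s_0b$ and $(c_0-1)b$ extend to elements of $C_c^\infty(\bR^d)$. Thus
\[
S=1+\sum_{\nu(h)=0}(c_0-1)bR_hb-\sum_{\nu(h)=-1}bR_hs_0b
\]
belongs to $1+\A$, the sums being finite by (a).

The operator $S$ acts on $\Hh=L^2(\bR^d;\ell^2(G))$ by a field of matrices $S(\xi)$. For $y\notin Y$ we have $S(\xi)=1$. For $\xi\in O$ the matrix $S(\xi)$ fixes every vector orthogonal to all the $\beta_j$, and
\[
S(\xi)\beta_j=c_j\beta_j-s_j\beta_{j+1}.
\]
Let $i$ be the integer part of $\tau(\xi)$. Then $S(\xi)\beta_j=\beta_j$ for $j<i$, and $S(\xi)\beta_j=-\beta_{j+1}$ for $j>i$. So $S(\xi)$ is an isometry, and the complement of its range is spanned by the unit vector
\[
s_i\beta_i+c_i\beta_{i+1}=\sum_js_jc_{j-1}\beta_j=\big(\kappa(g^{-1}\xi)\big)_{g\in G},\qquad\kappa=s_0c_{-1}b .
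\]
This $\kappa$ lies in $C_c^\infty(O)$, so it is a cutoff. For the corresponding projection $e$ we have $S^*S=1$ and $SS^*=1-e$.

Let $p$ be a lattice projection which is a unit for $S-1$. Then $v=Sp$ lies in $\A$, with $v^*v=p$ and $vv^*=p-e$. Hence $[e]+P=P$, and Theorem \ref{t:criterion} applies.
\end{proof}

\begin{thm}\label{t:diag}
A spectrally discrete abelian group $\Gamma\subseteq\mathrm{GL}_d(\bQ)$ has a Meyer wavelet set if and only if it contains an expansive matrix. In particular, an abelian group of rational matrices which are diagonalisable over $\mathbb C$ has a Meyer wavelet set if and only if it is discrete and contains an expansive matrix.
\end{thm}

\begin{proof}
Sufficiency in the first statement follows from Propositions \ref{p:flag} and \ref{p:shift}.

Suppose that there is no expansive matrix. Then $\fa$ misses the open positive orthant of $\bR^m$, since a nonempty open cone in $\fa$ contains a lattice point. By separation there are numbers $t_i\ge0$, not all zero, with $\sum t_i\chi_i=0$. For each $i$ choose a nonzero complex valued linear functional $\ell_i$ which is a joint eigenvector for $G$ and has $|\ell_i(g\xi)|=e^{\chi_i(g)}|\ell_i(\xi)|$. The function $N=\prod_i|\ell_i|^{t_i}$ is continuous, unbounded and $G$-invariant. If the $\hat\psi_l$ have compact support then all the functions in \eqref{e:fsystem} vanish on one nonempty open set $\{N>M\}$. So they are not complete.

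For a simultaneously diagonalisable group, discreteness and spectral discreteness coincide. Finally, a group which is not discrete has no wavelet set, since $\pi(g)\hat\psi_1\to\hat\psi_1$ as $g\to I$.
\end{proof}

\begin{example}
Let $k$ be a number field of degree $d$, with $r_1$ real and $r_2$ complex places, and identify its ring of integers with $\bZ^d$. Multiplication by a nonzero element of $k$ is a diagonalisable rational matrix. The group generated by $2$ and all the units is discrete, and has rank $r_1+r_2$ by Dirichlet's theorem. So it has a Meyer wavelet set, as does each of its subgroups containing $2$. The simplest case is the existence of Schwartz functions $\psi_1,\dots,\psi_n$ for which
\[
\{2^j\psi_l(2^jB^mx-k):j,m\in\bZ,\ k\in\bZ^2,\ 1\le l\le n\},\qquad B=\begin{bmatrix}2&1\\1&1\end{bmatrix},
\]
is an orthonormal basis of $L^2(\bR^2)$.

No multiresolution analysis of the kind in \cite{OP} lies behind this basis. Indeed, a scaling function would satisfy $\hat\phi(B\xi)=\mu(\xi)\hat\phi(\xi)$ with $\mu$ periodic. Since $B\bZ^2=\bZ^2$, orthonormality of translates gives $|\mu|=1$. Then $|\hat\phi|$ is $B$-invariant, which is impossible for a nonzero function in $L^2(\bR^2)$.
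\end{example}

\section{Impossibility of Meyer Wavelets in Nonzero Degree}

\begin{thm}\label{t:obstruction}
In the setting of Definition \ref{d:degree}, if there is a Meyer wavelet set for $(\Gamma,O)$ then $\deg O=0$.
\end{thm}

\begin{proof}
Let $\Omega$ consist of the finite sums of terms $\omega T_\alpha R_h$. Here $\omega$ is a compactly supported differential form on $\bR^d$ with coefficients in the exterior algebra on further anticommuting generators $d\vartheta_1,\dots,d\vartheta_d$. The product is defined as in $\A$, with affine maps acting on forms by pullback and fixing the $d\vartheta_i$. Put $N_h=\sum_i\nu_i(h)\,d\vartheta_i$ and
\[
D(\omega T_\alpha R_h)=(d\omega+N_h\wedge\omega)T_\alpha R_h .
\]
Since $\nu$ is a homomorphism, $D$ is a graded derivation with $D^2=0$.

For $a\in\Omega$ take the term with $\alpha=0$ and $h=1$, and let $I(a)$ be the integral over $\bR^d$ of its coefficient of $d\vartheta_1\cdots d\vartheta_d$. As $G$ preserves orientation, $I$ is a graded trace, and $I\circ D=0$ by Stokes' theorem. It follows that
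\[
c(q)=I\big(\operatorname{tr}\,q(Dq)^{2d}\big)
\]
depends only on the class of the projection $q$; see \cite[Sections III.1 and III.3]{Con}. For a lattice projection $p$ the form $Dp$ involves no $d\vartheta_i$, so $c(p)=0$.

To compute $c(e)$, regard elements which involve no translations as $G\times G$ matrices of forms. Then $D=d-[N,\cdot\,]$, where $N=\operatorname{diag}(N_g)$. On $O$ we have $e=\varepsilon\varepsilon^T$, where $\varepsilon_g(\xi)=\kappa(g^{-1}\xi)$ is a real unit vector. Thus
\[
De=u\varepsilon^T+\varepsilon w,\qquad u=d\varepsilon-N\varepsilon,\qquad w=d\varepsilon^T+\varepsilon^TN .
\]
The scalar one-forms $\varepsilon^Tu$ and $w\varepsilon$ are negatives of each other, so their products vanish and $e(De)^2e=(wu)e$. By \eqref{e:tau},
\[
wu=-2\sum_g\varepsilon_g\,d\varepsilon_g\wedge N_g=-\sum_id\tau_i\wedge d\vartheta_i .
\]
Since $e$ commutes with $(De)^2$ and has the entry $\kappa^2$ in position $(1,1)$, we obtain $c(e)=\pm d!\deg O$. If there is a Meyer wavelet set then $[e]=P$ by Theorem \ref{t:criterion}, and so $c(e)=0$.
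\end{proof}

\section{An Index Map}

In this section $G$ acts freely on its domain $O$. We call an invariant set $G$-compact if it has compact image in the quotient by $G$.

\subsection{Classes of kernels}
Let $K$ be the set of classes $[q]+P$. A projection $q\in M_n(\A)$ is dominated by a direct sum of $n$ lattice projections, and the complementary projection $q'$ has $[q]+[q']=P$. So $K$ is an abelian \emph{group} with neutral element $P$.

Write $\A^+$ for the unitisation. Let $q\in M_n(\A^+)$ be a projection with scalar part $q_0$, and let $p$ be a lattice projection which is a unit for the entries of $q-q_0$. We put
\[
\lip q\rip=[qp]+P\in K .
\]
Replacing $p$ by a lattice projection $p'\ge p$ adds a multiple of $[p'-p]$, and $[p'-p]+P=P$. Hence $\lip q\rip$ does not depend on $p$. It is additive, invariant under equivalence over $\A^+$, and zero on scalar projections. Condition (iii) of Theorem \ref{t:criterion} says that $\lip e\rip=0$.

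An \emph{\'etale space} is a manifold $E$ with a free proper action of $G$ and an equivariant local diffeomorphism $f:E\to\bR^d$. Let $\K(E',E)$ be the space of invariant smooth functions with $G$-compact support on the fibre product $E'\times_{\bR^d}E$. These kernels are multiplied as matrices, fibre by fibre, and we write $\K(E)=\K(E,E)$. For $\Sigma_n=\{1,\dots,n\}\times G\times\bR^d$, the algebra $\K(\Sigma_n)$ is the subalgebra of $M_n(\A)$ which involves no translations.

Let $C\subseteq E$ be $G$-compact. We say that $\iota\in\K(\Sigma_n,E)$ is \emph{isometric near} $C$ if $\iota^*\iota$ is multiplication by a function equal to $1$ near $C$. Such kernels exist. Choose real bump functions $\rho_1,\dots,\rho_n$, each supported in an open set on which $f$ is injective, with $\sum_{i,g}\rho_i(g^{-1}x)^2=1$ near $C$. Then put $\iota((i,g,f(x)),x)=\rho_i(g^{-1}x)$. The map $a\mapsto\iota a\iota^*$ is a $*$-homomorphism on the kernels supported in $C\times C$.

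\begin{lem}\label{l:class}
Let $q=q_0+a$ be a projection in a matrix algebra over $\K(E)^+$, with $q_0$ scalar and $a$ supported in $C\times C$. Then
\[
\lip q\rip:=\lip q_0\otimes1+\iota a\iota^*\rip
\]
does not depend on $C$ or on the kernel $\iota$ isometric near $C$. It is additive and invariant under equivalence. The unit of $\K(O)$ has class $\lip e\rip$.
\end{lem}

\begin{proof}
Given $\iota_1$ and $\iota_2$, choose a real $\theta\in C_c^\infty(E/G)$ which equals $\pi/2$ on $C$ and is supported where both $\iota_i^*\iota_i$ equal $1$. The matrix
\[
\begin{bmatrix}
1-\iota_1(1-\cos\theta)\iota_1^*&-\iota_1\sin\theta\,\iota_2^*\\
\iota_2\sin\theta\,\iota_1^*&1-\iota_2(1-\cos\theta)\iota_2^*
\end{bmatrix}
\]
is a unitary over $\A^+$ which conjugates $\iota_1a\iota_1^*\oplus0$ to $0\oplus\iota_2a\iota_2^*$. This gives independence of $\iota$. Independence of $C$, additivity and invariance follow by taking $C$ large. For the last statement take $\iota=\Theta$.
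\end{proof}

\subsection{Quantisation along a line}
Let $G$ act on $\bR^{d+1}=\bR^d\times\bR$, trivially on the last factor. Let $W$ be a manifold with a free proper action of $G$. A \emph{developing map} is an equivariant local diffeomorphism $F=(f,t):W\to\bR^d\times\bR$. The vector field $\partial/\partial t$ lifts to an invariant vector field on $W$, whose integral curves we call \emph{vertical}.

Fix an invariant open set $W_0\subseteq W$ with $G$-compact closure. For each positive integer $N$ the set
\[
E_N=\{w\in W_0:Nt(w)\in\bZ\}
\]
is an \'etale space by means of $f$. Call two of its points \emph{related} if they are joined by a vertical segment in $W_0$. This equivalence relation is an open subset of $E_N\times_{\bR^d}E_N$. The function $t$ is bounded on $W_0$ and injective on each vertical curve. Therefore, for fixed $N$, \emph{the equivalence classes are finite and of bounded size}. This fact is the source of the exact equivalences that we need.

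Let $\C_N$ be the $*$-subalgebra of $\K(E_N)$ consisting of the kernels whose support lies in the relation. Such a kernel gives a finite matrix on each class. We norm $\C_N$ by the supremum of the norms of these matrices, and write $\overline{\C}_N$ for the completion.

\begin{lem}\label{l:calculus}
Matrix algebras over $\C_N^+$ are closed under the holomorphic functional calculus of their completions. Consequently $q\mapsto\lip q\rip$ induces a homomorphism $K_0(\overline\C_N)\to K$.
\end{lem}

\begin{proof}
It is enough to consider a matrix $a$ over $\C_N$ and a function $h$, holomorphic near the spectrum of $a$, with $h(0)=0$. The element $h(a)$ is computed class by class, and on each class it is a polynomial in $a$, of bounded degree, with no constant term. So it is supported in a finite union of products of the support of $a$. This is a $G$-compact subset of the relation.

For smoothness, let $\{w_1,\dots,w_m\}$ be a class, lying over $\xi_0$, and let $\sigma_i$ be the local section of $f$ through $w_i$. The points $\sigma_i(\xi)$ are related for $\xi$ near $\xi_0$. Suppose that $\xi_n\to\xi_0$ and that $a$ or $a^*$ is nonzero at $(\sigma_i(\xi_n),w_n')$. By properness and $G$-compactness of the support, a subsequence of $w_n'$ converges to a point related to $w_i$, say $w_j$. Along this subsequence $w_n'=\sigma_j(\xi_n)$ eventually. Thus for $\xi$ near $\xi_0$ the set $\{\sigma_1(\xi),\dots,\sigma_m(\xi)\}$ reduces $a$. On it $a$ is a smooth matrix function of $\xi$, and hence so is $h(a)$.

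So $\C_N$ is a local $C^*$-algebra. The projections of its completion, and the equivalences between them, can be realised by projections and partial isometries over $\C_N^+$; see \cite[Sections 3--5]{Bla}.
\end{proof}

Let $z$ be the coordinate on the unit circle $\bT$. For $u\in C_c^\infty(W_0/G)$, $k\in\bZ$ and large $N$, define $\Op_N(uz^k)\in\C_N$ as follows. Its value at $(w,w')$ is $u(w)$ if $w'$ is the vertical translate of $w$ by $k/N$, and is $0$ otherwise. Extend $\Op_N$ linearly to $C_c^\infty(W_0/G)[z,z^{-1}]$.

Each $u$ changes by $O(1/N)$ in one vertical step. So $\Op_N$ preserves products and adjoints up to errors of norm $O(1/N)$, and we obtain a $*$-homomorphism into the $C^*$-algebra $\prod_N\overline\C_N/\bigoplus_N\overline\C_N$. It is bounded by the supremum norm, since every nonzero $*$-character of $C_c^\infty(W_0/G)[z,z^{-1}]$ is a point evaluation. Hence it extends to $C_0(W_0/G\times\bT)$.

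Projections and equivalences in the quotient algebra lift for all large $N$. Let $K^\infty$ be the group of sequences in $K$ modulo those which are eventually zero, and write $K_c^0(M)=K_0(C_0(M))$. By Lemma \ref{l:calculus} we have a homomorphism $K_c^0(W_0/G\times\bT)\to K^\infty$. It is compatible with enlarging $W_0$, and so defines
\[
\Ind_F:K_c^0(W/G\times\bT)\to K^\infty .
\]

An equivariant local diffeomorphism $j:W\to W'$ induces a Gysin map $j_!$ on these $K$-groups, given by summation over sheets. To describe it, let $\rho=(\rho_1,\dots,\rho_n)$ consist of real bump functions on $W/G$ with $|\rho|=1$ on $W_0/G$, each supported in an open set on which the map induced by $j$ is injective. Then $j_!$ is induced by the $*$-homomorphism
\[
\Phi(u)(w')=\sum_{j(w)=w'}u(w)\rho(w)\rho(w)^T
\]
from $C_0(W_0/G)$ to $M_n(C_0(W'/G))$. As $j$ is a local diffeomorphism, the Riemann--Roch formula has no Todd factor, and $j_!$ commutes with the Chern character.

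\begin{prop}\label{p:index}
(i) If $F=F'\circ j$, for a developing map $F'$ of $W'$, then $\Ind_F=\Ind_{F'}\circ j_!$.

(ii) $\Ind_F$ is constant along continuous paths of developing maps.

(iii) Let $F_0$ be the inclusion of $O\times\bR$ in $\bR^{d+1}$. There is a class $x\in K_c^0(O/G\times\bR\times\bT)$, pulled back from $\bR\times\bT$, such that $\Ind_{F_0}x$ is the constant sequence $-\lip e\rip$.
\end{prop}

\begin{proof}
(i) Choose $W_0'$ to contain $j(\overline{W}_0)$. The map $j$ sends $E_N$ to $E_N'$ and sends related points to related points. Let $\lambda$ be the kernel from $E_N$ to $n$ copies of $E_N'$ with $\lambda((i,j(w)),w)=\rho_i(w)$ and all other entries zero. Then $\lambda^*\lambda=1$, and $a\mapsto\lambda a\lambda^*$ is a $*$-homomorphism $\C_N\to M_n(\C_N')$.

This homomorphism preserves the classes $\lip q\rip$. Indeed, cut $\lambda$ off outside a neighbourhood of a given $G$-compact set $C$ and compose it with a kernel isometric near $j(C)$. The result is isometric near $C$, so Lemma \ref{l:class} applies. Since $\rho$ changes by $O(1/N)$ in one vertical step,
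\[
\|\lambda\Op_N(uz^k)\lambda^*-\Op_N'(\Phi(u)z^k)\|=O(1/N).
\]
This proves (i).

(ii) Let $F_s$ be a path of developing maps, and fix $s_0$ and a class $y$ supported in $W_0/G\times\bT$. For $s$ near $s_0$ the inverse function theorem gives equivariant open embeddings $j_s:W_0\to W$ with $F_s\circ j_s=F_{s_0}$ on $W_0$. They depend continuously on $s$, and $j_{s_0}$ is the inclusion. Thus $(j_s)_!y=y$, and (i) gives $\Ind_{F_s}y=\Ind_{F_{s_0}}y$.

(iii) Take a real $\theta\in C_c^\infty(\bR)$ equal to $\pi/2$ near $0$. Let $\eta=1$ for $t<0$ and $\eta=0$ for $t\ge0$. Then
\[
q(t,z)=\begin{bmatrix}\cos^2\theta&z^{\eta}\cos\theta\sin\theta\\ z^{-\eta}\cos\theta\sin\theta&\sin^2\theta\end{bmatrix}
\]
is a smooth projection, equal to $q_0=\operatorname{diag}(1,0)$ for large $|t|$. Let $x=[q]-[q_0]$, and take $W_0=O\times J$ with $J$ a bounded interval containing the support of $\theta$.

Here $\C_N$ is a matrix algebra over $C^\infty(O/G)$, and $q_0+\Op_N(q-q_0)$ is a constant matrix. Label its basis vectors $(1,i)$ and $(2,i)$, where $t=i/N$. Pair $(1,i)$ with $(2,i+1)$ for $i<0$, and with $(2,i)$ for $i>0$. Only $(1,0)$ is left unpaired.

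Let $q_N$ be zero on $(1,0)$, and on the pair containing $(1,i)$ let it be the projection onto $(\cos\theta(i/N),\sin\theta(i/N))$. Then $q_N$ is a projection within $O(1/N)$ of $q_0+\Op_N(q-q_0)$. The finite matrix $q_N-q_0$ has trace $-1$. By the last statement of Lemma \ref{l:class}, $\lip q_N\rip=-\lip e\rip$.
\end{proof}

\section{Higher Rank Meyer Wavelets}

We need developing maps, and we need to deform them. Both are provided by the following theorem of Phillips and Gromov \cite{Phi1,Phi2,Gro}.

\medskip
\noindent\emph{Let $M$ be a manifold with no compact component, and let $\mathcal F$ be a foliation of another manifold, with normal bundle $\mathfrak n$. Taking the normal part of the differential is a weak homotopy equivalence from the space of smooth maps of $M$ transverse to $\mathcal F$ to the space of fibrewise surjective bundle maps $TM\to\mathfrak n$.}
\medskip

Let $W$ and $W'$ be $(d+1)$-manifolds with free proper actions of $G$, whose quotients have no compact component. A \emph{framing} of $W$ is an equivariant map $TW\to\bR^{d+1}$ which is a linear isomorphism on each fibre. The theorem has two consequences.

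\smallskip
(H1) Every framing of $W$ is homotopic to the differential of a developing map. Two developing maps whose differentials are homotopic framings are joined by a path of developing maps.

\smallskip
(H2) Every equivariant bundle map $TW\to TW'$ which is an isomorphism on fibres is homotopic, through such maps, to the differential of an equivariant local diffeomorphism.
\smallskip

For (H2), apply the theorem to the foliation of $W'/G$ by points. For (H1), foliate $(W\times\bR^{d+1})/G$ by the images of the sets $W\times\{\mathrm{point}\}$. A map from $W/G$, together with a homotopy to the zero section, lifts to an equivariant map $W\to W\times\bR^{d+1}$. It is transverse exactly when the second component of the lift is a developing map. In the second part of (H1), the weak equivalence allows the path to be chosen homotopic, relative to its ends, to the given path of bundle maps. Its lift therefore has the required endpoints.

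\begin{thm}\label{t:general}
Let $\Gamma\subseteq\mathrm{GL}_d(\bQ)$ preserve orientation, and let $G$ act freely on a domain $O$. Suppose that there is a $(d+1)$-manifold $W'$, with a free proper action of $G$ and a framing, such that

(a) $B=W'/G$ has no compact component, is the interior of a compact manifold with boundary, and has torsion-free integral homology,

(b) there is an equivariant map $O\to W'$ under which the fundamental class of $O/G$ goes to zero in $H_d(B;\bZ)$.

\noindent Then there is a Meyer wavelet set for $(\Gamma,O)$.
\end{thm}

\begin{proof}
By (H1), $W'$ has a developing map $F'$. Let $W=O\times\bR$, with its developing map $F_0$, and let $j_0:W\to W'$ be the projection to $O$ followed by the map in (b). Then $(dF')^{-1}\circ dF_0$ is an equivariant bundle map over $j_0$ which is an isomorphism on fibres. By (H2) it is homotopic to $dj$ for an equivariant local diffeomorphism $j:W\to W'$.

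The framings $d(F'\circ j)$ and $dF_0$ are then homotopic. By (H1) the developing maps $F'\circ j$ and $F_0$ are joined by a path. With $x$ as in Proposition \ref{p:index} we conclude that
\begin{equation}\label{e:final}
-\lip e\rip=\Ind_{F_0}x=\Ind_{F'\circ j}x=\Ind_{F'}(j_!x).
\end{equation}

It remains to show that $j_!x=0$. Orient $W/G$ and $B$ by means of $F'\circ j$ and $F'$. The class $x$ is pulled back from $\bR\times\bT$, so $\ch x$ is a multiple of the Poincar\'e dual of the cycle $O/G\times\{\mathrm{point}\}$. Hence $\ch(j_!x)=j_!\ch x$ is a multiple of the Poincar\'e dual of the image of this cycle in $B\times\bT$. This is zero by (b), since $j$ is homotopic to $j_0$.

By (a) and Poincar\'e duality, the compactly supported cohomology of $B\times\bT$ is finitely generated and torsion-free. The Chern character is therefore injective on $K_c^0(B\times\bT)$, and so $j_!x=0$. Now \eqref{e:final} gives $\lip e\rip=0$, and Theorem \ref{t:criterion} completes the proof.
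\end{proof}

We say that $G$ is an \emph{exponential representation} of $\bZ^r$ if there are commuting real matrices $X_1,\dots,X_r$ for which
\[
n\mapsto\exp(n_1X_1+\dots+n_rX_r)
\]
is an isomorphism of $\bZ^r$ onto $G$. Every finitely generated abelian matrix group has such a subgroup of finite index, because its real Zariski closure is an abelian Lie group with finitely many components. A domain for the group is also a domain for this subgroup.

\begin{thm}\label{t:main}
Let $G\subseteq\mathrm{GL}_d(\bQ)$ be an exponential representation of $\bZ^r$, let $\Gamma=G^T$, and let $O$ be a domain for $G$. Then $r\le d$, and there is a Meyer wavelet set for $(\Gamma,O)$ if and only if either $r<d$, or $r=d$ and $\deg O=0$.
\end{thm}

\begin{proof}
The group $G$ preserves orientation, and it acts freely on $O$ since it is torsion-free and acts properly. The vector fields $\xi\mapsto X_i\xi$ descend to the closed manifold $O/G$, so they are complete on $O$. Thus $\bR^r$ acts on $O$. This action is proper because $\bZ^r$ is cocompact in $\bR^r$. Its stabilisers are compact and hence trivial, which gives $r\le d$.

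Necessity is Theorem \ref{t:obstruction}. For sufficiency let $W'=\bR^r\times\bR^{d+1-r}$, with $G\cong\bZ^r$ acting by translations of the first factor. A framing is given at the point $(a,y)$ by the matrix $\exp(\sum a_iX_i)\oplus1$. The quotient $B=\bT^r\times\bR^{d+1-r}$ satisfies (a) of Theorem \ref{t:general}.

Let $\nu:G\to\bZ^r$ be the inverse of the given isomorphism. Then $(\tau,0):O\to W'$ is equivariant. If $r<d$ then $H_d(B;\bZ)=0$. If $r=d$ then $H_d(B;\bZ)=\bZ$ and the image of the fundamental class is $\deg O$. So (b) holds in both cases.
\end{proof}

\begin{example}
Identify $\bR^d$ with the algebra $\bR[x]/(x^d)$, and let $G$ be generated by multiplication by $2,1+x,\dots,1+x^{d-1}$. The logarithms of these elements form a basis of the algebra. So $G$ is an exponential representation of $\bZ^d$, and the set $O$ of invertible elements is a domain with null complement. Its two components are exchanged by $\xi\mapsto-\xi$, and each has degree $\pm1$. Thus $\deg O=\pm(1+(-1)^d)$, and $(\Gamma,O)$ has a Meyer wavelet set exactly when $d$ is odd.

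By contrast, multiplication by $2$, $1+x$ and $1+ix$ on $\mathbb C[x]/(x^2)\cong\bR^4$ generates a group of rank $3$, and the invertible elements again form a domain. Since $3<4$, this group has a Meyer wavelet set.
\end{example}

\begin{example}
We end with a nonabelian group. Let $Q$ be an indefinite quaternion division algebra over $\bQ$, so that $Q\otimes\bR=M_2(\bR)\cong\bR^4$. Let $H$ be a torsion-free subgroup of finite index in the group of norm one units of a maximal order. Then $H$ is the fundamental group of a closed oriented hyperbolic surface $\Sigma=\mathbb H/H$. The group $G=H\times\lip2\rip$ acts on $\bR^4$ by left multiplication, through rational matrices of positive determinant. It is discrete and cocompact in $O=\mathrm{GL}_2(\bR)$, so $O$ is a domain with null complement on which $G$ acts freely.

Take $W'=\mathbb H\times\bR\times\bR^2$, with $2$ acting as a translation of the factor $\bR$. Then $B=\Sigma\times\bT\times\bR^2$ has torsion-free homology and trivial tangent bundle. The flat bundle $(W'\times\bR^5)/G$ is the sum of a trivial line and two copies of an oriented plane bundle. Its first two Stiefel--Whitney classes therefore vanish, and since $B$ has the homotopy type of a $3$-complex the bundle is trivial. Hence $W'$ has a framing. As $W'$ is contractible there is an equivariant map $O\to W'$, and $H_4(B;\bZ)=0$. By Theorem \ref{t:general}, the group $G^T$ has a Meyer wavelet set in $L^2(\bR^4)$.
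\end{example}

\end{document}
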